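\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cM{\mathcal{M}}
\newcommand\cS{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Cut-off Isaacs equations]
{A short proof of Krylov's approximation theorem
for uniformly elliptic Isaacs equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krylov proved that the $C^{1,1}$ solutions of two cut-off versions
of a uniformly elliptic Isaacs equation approach each other as the
cut-off level grows, at an algebraic rate if the data are H\"older
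continuous. He deduced the existence, uniqueness, and $C^{1+\chi}$
regularity of the viscosity solution. The H\"older exponent of the
leading coefficients may be somewhat below $1/2$. We obtain these
results, under the same hypotheses and with an explicit rate, from a
single doubling of variables in which a tangent plane is subtracted.
No mollification and no auxiliary equation are needed.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of the main theorem of Krylov's
article \cite{Kr14} on uniformly nondegenerate Isaacs equations,
together with its consequences for viscosity solutions.

Write $\bS$ for the space of symmetric $d\times d$ matrices, with the
norm $\|X\|=(\tr X^{2})^{1/2}$. Let $A$ and $B$ be nonempty sets.
To each $(\alpha,\beta)\in A\times B$ we attach functions
$a^{\alpha\beta}$, $b^{\alpha\beta}$, $c^{\alpha\beta}$,
$f^{\alpha\beta}$ on $\bR^{d}$ with values in $\bS$, $\bR^{d}$,
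$[0,\infty)$, $\bR$, respectively. Summing over repeated indices, we put
$$
F(X,p,t,x)=\sup_{\alpha\in A}\inf_{\beta\in B}
\big[a^{\alpha\beta}_{ij}(x)X_{ij}+b^{\alpha\beta}_{i}(x)p_{i}
-c^{\alpha\beta}(x)t+f^{\alpha\beta}(x)\big].
$$
For any function $H$ of these variables, or of some of them,
$H[u](x)$ stands for $H(D^{2}u(x),Du(x),u(x),x)$. We study the problem
\begin{equation}\label{isaacs}
F[u]=0\quad\text{in }G,\qquad u=g\quad\text{on }\partial G,
\end{equation}
in a bounded domain $G$ of class $C^{2}$. A continuous $u$ satisfies
$H[u]\geq0$ in the viscosity sense if
$H(D^{2}\phi(x),D\phi(x),u(x),x)\geq0$ whenever $\phi\in C^{2}$ and
$u-\phi$ has a local maximum at $x\in G$. The inequality $H[u]\leq0$
is defined in the same way with local minima, and a viscosity solution
satisfies both.

We recall briefly what is known. Existence goes back to Ishii
\cite{Is89} (1989), who allowed degeneracy but needed Lipschitz $a$
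and $b$, and $c$ bounded away from zero. For uniformly nondegenerate
equations it holds, in a suitable sense, even with measurable
coefficients; see Jensen and \'Swi\c{e}ch \cite{JS05} (2005).

Uniqueness is more delicate. Following Jensen \cite{Je88} (1988) and
Ishii \cite{Is89}, Ishii and Lions \cite{IL90} (1990) treated
$a\in C^{\gamma}$ with $\gamma>1/2$. Trudinger \cite{Tr88},
\cite{Tr89} (1988, 1989) reached some $\gamma<1/2$; see also
\cite{JS05}. In Section 5.A of \cite{CIL} (1992), Crandall, Ishii, and
Lions explain how $C^{1+\chi}$ regularity of solutions can be traded
for a lower $\gamma$. That regularity is due to Caffarelli \cite{Ca89}
(1989), to Trudinger, and, in the generality needed here, to
\'Swi\c{e}ch \cite{Sw97} (1997).

Algebraic rates for approximations of nonconvex equations begin with
Caffarelli and Souganidis \cite{CS} (2008), followed by Turanova
\cite{Tu15} and Krylov \cite{Kr15}.

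In \cite{Kr14} (2014) Krylov tied these questions together. He
considered the solutions $u_{K}$, $v_{K}$ of two equations that agree
with \eqref{isaacs} where the unknown function and its derivatives are
small compared with $K$. He showed that $u_{K}-v_{K}\to0$, with a
rate, for some $\gamma<1/2$. His proof quantifies the argument of
\cite[Section 5.A]{CIL}. A mollification of one of the two functions
is subtracted from both, the variables are doubled, and the errors
caused by the second and third derivatives of the mollification are
balanced. This is done for $C^{2}$ functions, so $u_{K}$ and $v_{K}$
must first be smoothed and then corrected by solving a Bellman
equation, which calls for Safonov's theorem and $W^{2}_{p}$ estimates.
Two further arguments show that the limit is a viscosity solution and
that there is no other. The later parabolic versions \cite{KrP},
\cite{Kr17} also rest on mollification.

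We subtract a tangent plane instead. It is taken at a point $x_{0}$
where the slightly perturbed difference of the two functions is
largest, and a small multiple of $|x-x_{0}|^{2}$ is added to the
penalty. This keeps the doubled maximum close to $x_{0}$, where the
plane is a good approximation, and a plane has no higher derivatives
to estimate. The gain below $1/2$ comes from the single inequality
\eqref{key}. Moreover, only one of the two functions has to be more
than continuous. The same estimate therefore gives convergence, the
rate, existence, and uniqueness.

Like \cite{Kr14}, we take from the literature the solvability of the
cut-off equations, which defines $u_{K}$ and $v_{K}$, and an interior
$C^{1+\chi}$ estimate. Beyond these we use only textbook facts on
viscosity solutions, chiefly the theorem on sums, which \cite{Kr14}
does without. No result proved in \cite{Kr14} is used. Two ideas are
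taken from it: working with the pair of inequalities \eqref{class},
and choosing the penalty proportional to $K$ so that the cut-off is
inactive at the maximum. The classes defined by \eqref{class} are also
close in spirit to the $\delta$-viscosity solutions of \cite{CS}.
Barriers and quadratic localization are standard (see \cite{CIL}), and
our range of $\gamma$ is the one to which mollification also leads.
What we contribute is the tangent plane argument and the resulting
shortening of the proof.

Section \ref{sec main} contains the statements and two preliminary
estimates. Section \ref{sec aux} is devoted to the comparison
estimate, and Sections \ref{sec four} and \ref{sec five} read off the
main results from it.

\section{Main result}\label{sec main}

Let $\delta\in(0,1)$ and $K_{0}\geq0$ be given, and let $\bS_{\delta}$
consist of the matrices in $\bS$ with eigenvalues in
$[\delta,\delta^{-1}]$. The number $\chi=\chi(d,\delta)\in(0,1)$ is the
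exponent of Theorem \ref{thm reg} below. We fix $\gamma\leq1/2$ such that
$$
\sigma:=\gamma(2-\chi)-(1-\chi)>0,
$$
and note that $\sigma<1/2$. The choice made in \cite{Kr14} is
\begin{equation}\label{gamma}
\gamma=\frac{4-3\chi}{8-4\chi},\qquad\text{for which}\qquad
\sigma=\frac{\chi}{4}.
\end{equation}

\begin{assumption}\label{ass}
We have $\|g\|_{C^{1,1}(\bR^{d})}\leq K_{0}$, and for all
$\alpha,\beta,x,y$:

(i) $a^{\alpha\beta}(x)\in\bS_{\delta}$ and
$\|a^{\alpha\beta}(x)-a^{\alpha\beta}(y)\|\leq K_{0}|x-y|^{\gamma}$;

(ii) each of $h=b^{\alpha\beta},c^{\alpha\beta},f^{\alpha\beta}$
satisfies $|h|\leq K_{0}$ and $|h(x)-h(y)|\leq K_{0}\omega(|x-y|)$.

\noindent Here $\omega$ is continuous and increasing on $[0,\infty)$,
and $\omega(0)=0$.
\end{assumption}

This assumption is in force throughout. Unless stated otherwise, the
constants $N,N_{0},N_{1},\dots$ depend only on $d,\delta,K_{0},G$, and
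$\gamma$. They never depend on $K$, and $N$ may change from line to line.

The cut-off is made with the convex, positively homogeneous function
$P$ of \cite{Kr12}, as in \cite{Kr14}. It can be written as
\begin{equation}\label{P}
P(X,p,t)=\max_{(a,b,c)\in\Gamma}\big[a_{ij}X_{ij}+b_{i}p_{i}-ct\big],
\end{equation}
where $\Gamma$ is a compact set on which $a\in\bS_{\hat\delta}$,
$|b|\leq K_{1}$, and $0\leq c\leq K_{1}$. Here
$\hat\delta=\hat\delta(d,\delta)\in(0,\delta)$ and
$K_{1}=K_{1}(d,\delta,K_{0})\geq K_{0}$. (In \cite{Kr12} one constant
bounds all coefficients. The dependence just stated results from a
dilation making $b$ and $c$ small.)

\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{Kr12}}]\label{thm solv}
For every $K\geq0$ there are unique
$u_{K},v_{K}\in C^{1,1}_{loc}(G)\cap C(\bar G)$ that equal $g$ on
$\partial G$ and satisfy, almost everywhere in $G$,
$$
\max(F[u_{K}],P[u_{K}]-K)=0,\qquad \min(F[v_{K}],K-P[-v_{K}])=0.
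$$
\end{theorem}

Let $\cS_{K}$ be the set of all $u\in C(\bar G)$ such that $u=g$ on
$\partial G$ and
\begin{equation}\label{class}
\max(F[u],P[u]-K)\geq0\geq\min(F[u],K-P[-u])
\end{equation}
in $G$ in the viscosity sense. The sets $\cS_{K}$ decrease as $K$
grows. Since $F[u_{K}]\leq0\leq F[v_{K}]$, both $u_{K}$ and $v_{K}$
satisfy \eqref{class} almost everywhere. By Bony's maximum principle
(see \cite{Li83}), a $C^{1,1}_{loc}$ function that satisfies a
continuous elliptic inequality almost everywhere satisfies it in the
viscosity sense. Hence
$$
u_{K},v_{K}\in\cS_{K}.
$$

\begin{remark}\label{rem sym}
Changing the signs of $u$, $g$, $f^{\alpha\beta}$ and replacing
$\sup\inf$ by $\inf\sup$ interchanges the two inequalities in
\eqref{class}. The order of $\sup$ and $\inf$ plays no role in our
arguments, so two-sided estimates need only be proved on one side.
\end{remark}

Put $\rho(x)=\dist(x,\partial G)$ and
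$$
\cM[u]=\max\{a_{ij}D_{ij}u+b_{i}D_{i}u:
a\in\bS_{\hat\delta},\ |b|\leq K_{1}\}.
$$
Every $y\in\partial G$ is touched by an exterior ball $B_{R}(z)$ whose
radius does not depend on $y$. In $G$ we have
$\cM[-e^{-\mu|x-z|^{2}}]\leq
(N\mu-4\hat\delta R^{2}\mu^{2})e^{-\mu|x-z|^{2}}$ for $\mu>0$. So, for
large $\mu$, a suitable multiple $\psi_{y}$ of
$e^{-\mu R^{2}}-e^{-\mu|x-z|^{2}}$ is a barrier:
\begin{equation}\label{barrier}
\psi_{y}(y)=0,\qquad \psi_{y}\geq0\ \text{ and }\
\cM[\psi_{y}]\leq-1\ \text{ in }G,\qquad
\|\psi_{y}\|_{C^{2}(\bar G)}\leq N.
\end{equation}

\begin{lemma}\label{lem bdry}
If $K\geq0$ and $u\in\cS_{K}$, then $|u-g|\leq N\rho$ in $G$.
\end{lemma}

\begin{proof}
For $y\in\partial G$ let
$$
h(x)=g(y)+\langle Dg(y),x-y\rangle+N|x-y|^{2}+N'\psi_{y}(x).
$$
Choose $N$ so that $h\geq g$ in $\bar G$, and then $N'$ so that
$F[h]<0$ and $P[h]<0$ in $G$. Since $F$ and $P$ are nonincreasing in
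$t$, a positive maximum of $u-h$ inside $G$ would contradict
\eqref{class}. Thus $u-g\leq h-g\leq N|x-y|$. It remains to take for
$y$ a boundary point nearest to $x$ and to use Remark \ref{rem sym}.
\end{proof}

For $\varepsilon>0$ let $G_{\varepsilon}=\{x\in G:\rho(x)>\varepsilon\}$,
and for open $U$ let
$$
\|u\|_{C^{1+\chi}(U)}=\sup_{U}|u|
+\sup_{x,y\in U}\frac{|u(x)-u(y)|}{|x-y|}
+\sup_{x,y\in U}\frac{|Du(x)-Du(y)|}{|x-y|^{\chi}}.
$$

\begin{theorem}\label{thm reg}
There are $\chi=\chi(d,\delta)\in(0,1)$ and $N_{0}\geq1$ such that, for
all $K\geq0$, each of the functions $v=u_{K},v_{K}$ satisfies
\begin{equation}\label{reg}
\|v\|_{C^{1+\chi}(G_{\varepsilon})}\leq N_{0}\varepsilon^{-1-\chi}
\quad\text{for all }\varepsilon\in(0,1]\text{ with }
G_{\varepsilon}\neq\emptyset.
\end{equation}
\end{theorem}

\begin{proof}
We rescale the estimate of Caffarelli and \'Swi\c{e}ch (\cite{Ca89},
\cite{Sw97}; the following form is a special case of
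\cite[Theorem 1.1]{No19}). There are $\chi,\theta\in(0,1)$ and $N$,
depending only on $d$ and $\hat\delta$, with this property. Suppose
that $H(X,p,x)$ is continuous, $H(0,0,x)=0$, and for $x,y\in B_{2}$
\begin{gather*}
H(X+Z,p+z,x)-H(X,p,x)\leq\max_{a\in\bS_{\hat\delta}}a_{ij}Z_{ij}+|z|,\\
|H(X,0,x)-H(X,0,y)|\leq\theta\|X\|.
\end{gather*}
Then $\|u\|_{C^{1+\chi}(B_{1})}\leq
N(\|u\|_{L_{\infty}(B_{2})}+\|H[u]\|_{L_{\infty}(B_{2})})$ for all
$u\in C^{1,1}_{loc}(B_{2})$.

Let $H(X,p,x)$ be $\max(F,P-K)$ with all the terms $ct$ and $f$
deleted. Then $H(0,0,x)=0$, and by Lemma \ref{lem bdry} we have
$|u_{K}|\leq N$ and $|H[u_{K}]|\leq K_{0}+K_{1}|u_{K}|\leq N$ almost
everywhere. Fix $R_{0}\in(0,1/2]$ with $K_{1}R_{0}\leq1$ and
$K_{0}(4R_{0})^{\gamma}\leq\theta$. For $x_{0}\in G_{\varepsilon}$ and
$R=R_{0}\varepsilon$, the quoted estimate applies to
$R^{2}H(R^{-2}X,R^{-1}p,x_{0}+Rx)$ and $u_{K}(x_{0}+Rx)$. It shows that,
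in $B_{R}(x_{0})$, the gradient of $u_{K}$ is bounded by $NR^{-1}$ and
has $\chi$-H\"older constant at most $NR^{-1-\chi}$. For pairs of
points of $G_{\varepsilon}$ at distance at least $R$ we use the bounds
on $|u_{K}|$ and $|Du_{K}|$. This proves \eqref{reg} for $u_{K}$, and
Remark \ref{rem sym} gives it for $v_{K}$.
\end{proof}

Nothing but \eqref{reg} will be used about $\chi$. What follows is
therefore valid for every exponent for which \eqref{reg} holds, in
particular for that of \cite{Kr14}. Set
$$
\Theta(K)=K^{-\sigma/4}+\big[\omega(K^{-1/2})\big]^{1/3}.
$$
The next theorem contains the main theorem of \cite{Kr14} (Theorem 2.4
there).

\begin{theorem}\label{thm main}
For all $K\geq1$ we have $|u_{K}-v_{K}|\leq N\Theta(K)$ in $G$. In
particular, $u_{K}-v_{K}\to0$ uniformly in $G$ as $K\to\infty$. If
$\omega(t)=t^{\tau}$ with $\tau\in(0,1)$, then
$$
|u_{K}-v_{K}|\leq NK^{-\xi},\qquad \xi:=\min(\sigma/4,\tau/6).
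$$
\end{theorem}

For the choice \eqref{gamma} we get $\xi=\min(\chi/16,\tau/6)$, and $N$
depends only on $d,\delta,K_{0}$, and $G$. We also recover Theorem 2.5
of \cite{Kr14}.

\begin{theorem}\label{thm visc}
(i) As $K\to\infty$, the functions $u_{K}$ converge uniformly in
$\bar G$ to a function $w$.

(ii) Problem \eqref{isaacs} has exactly one viscosity solution in
$C(\bar G)$, namely $w$.

(iii) For $K\geq1$ we have $|u_{K}-w|+|v_{K}-w|\leq N\Theta(K)$. If
$\omega(t)=t^{\tau}$, the right-hand side is at most $NK^{-\xi}$.

(iv) Estimate \eqref{reg} holds for $v=w$, with the same $N_{0}$.
\end{theorem}

\begin{remark}
For $g=0$ and $\omega(t)=t^{\tau}$, Theorem 2.6 of \cite{Kr14} states
that the solutions $w_{h}$ of a standard monotone finite-difference
scheme with small mesh size $h$ satisfy $|w_{h}-w|\leq Nh^{\eta}$ for
some $\eta>0$. It is obtained there by reference to \cite{Kr15}, where
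(Corollary 4.3 and Section 5) this estimate is deduced from the
inequalities $u_{K}-NK^{-\xi}\leq w\leq v_{K}+NK^{-\xi}$, $K\geq1$.
Assertion (iii) supplies these inequalities, so the same reference
applies here. We leave that step unchanged.
\end{remark}

\section{An auxiliary result}\label{sec aux}

\begin{theorem}\label{thm comp}
Let $K\geq1$ and $u,v\in\cS_{K}$, and suppose that $v$ satisfies
\eqref{reg}. Then $|u-v|\leq N\Theta(K)$ in $G$.
\end{theorem}

We use the theorem on sums in the following form. It is Theorem 3.2
and formula (3.10) of \cite{CIL}, applied to
$u-\phi-\langle p,\cdot\rangle$ and $v-\langle p,\cdot\rangle$.

\begin{lemma}\label{lem sums}
Let $H_{1},H_{2},u,v$ be continuous, with $H_{1}[u]\geq0\geq H_{2}[v]$
in $G$ in the viscosity sense. Let $\phi\in C^{2}(G)$, $p\in\bR^{d}$,
and $k>0$. Suppose that
\begin{equation}\label{W}
W(x,y):=u(x)-\phi(x)-v(y)-\langle p,x-y\rangle-\frac{k}{2}|x-y|^{2}
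\end{equation}
has a local maximum at $(\bar x,\bar y)\in G\times G$, and put
$q=p+k(\bar x-\bar y)$. Then there are $X,Y\in\bS$ such that
\begin{gather}
\langle X\zeta,\zeta\rangle-\langle Y\eta,\eta\rangle
\leq3k|\zeta-\eta|^{2}\quad\text{for all }\zeta,\eta\in\bR^{d},
\label{XY}\\
H_{1}\big(X+D^{2}\phi(\bar x),q+D\phi(\bar x),u(\bar x),\bar x\big)
\geq0\geq H_{2}\big(Y,q,v(\bar y),\bar y\big).\label{H12}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm comp}]
By Remark \ref{rem sym} it suffices to estimate
$m:=\max_{\bar G}(u-v)$, and we may assume that $m>0$.

\smallskip
{\em Step 1. The base point.} Let $\psi$ be one of the barriers
\eqref{barrier}, multiplied by a constant so large that
$\cM[\psi+|\cdot-z|^{2}]\leq-1$ in $G$ for all $z\in G$. By Lemma
\ref{lem bdry}, $u-v\leq N\rho$. We can therefore fix $N_{1}\geq2$ so
that $\varepsilon:=m/N_{1}$ satisfies
$$
\varepsilon\leq1,\qquad\varepsilon\psi\leq m/2\ \text{ in }\bar G,
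\qquad\rho>2\varepsilon\ \text{ on }\{u-v\geq m/2\}.
$$
Let $u-v-\varepsilon\psi$ attain its maximum $m_{0}$ over $\bar G$ at
$x_{0}$. Then
$$
(u-v)(x_{0})\geq m_{0}\geq m/2\geq\varepsilon,
$$
so the closed ball $V$ with center $x_{0}$ and radius $\varepsilon$
lies in $G_{\varepsilon}$. By \eqref{reg}, the number
$M:=N_{0}\varepsilon^{-2}$ bounds $|v|$, $|Dv|$, and the
$\chi$-H\"older constant of $Dv$ on $V$. Set
$$
\phi=\varepsilon(\psi+|\cdot-x_{0}|^{2}),\qquad p=Dv(x_{0}),\qquad
k=K/(5d\hat\delta^{-1}+2K_{1}).
$$
Then $\cM[\phi]\leq-\varepsilon$, and \eqref{P} shows that
\begin{equation}\label{off}
P(Z,z,t)<K\quad\text{whenever}\quad Z\leq4kI,\ \ |z|\leq k,\ \ |t|\leq k.
\end{equation}
Fix $N_{2}$ so large that $K\geq N_{2}\varepsilon^{-7}$ implies
\begin{equation}\label{large}
4M^{2}<k\varepsilon^{3},\quad 4M\leq kK^{-1/2},\quad
5M+|D\phi|\leq k,\quad D^{2}\phi\leq kI
\end{equation}
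in $G$. If $K<N_{2}\varepsilon^{-7}$, then
$m\leq NK^{-1/7}\leq N\Theta(K)$ and we are done. So we assume
\eqref{large}.

\smallskip
{\em Step 2. The doubled maximum.} Let the function $W$ from \eqref{W}
attain its maximum over $V\times V$ at $(\bar x,\bar y)$, and put
$$
r=|\bar x-\bar y|,\qquad s=|\bar x-x_{0}|+r.
$$
The segment from $\bar x$ to $\bar y$ lies in $V$, within distance $s$
of $x_{0}$. Hence
$v(\bar x)-v(\bar y)-\langle p,\bar x-\bar y\rangle\leq Ms^{\chi}r$.
Also $(u-v-\phi)(\bar x)\leq m_{0}-\varepsilon|\bar x-x_{0}|^{2}$.
Adding these inequalities we get
$$
m_{0}=W(x_{0},x_{0})\leq W(\bar x,\bar y)
\leq m_{0}-\varepsilon|\bar x-x_{0}|^{2}+Ms^{\chi}r-kr^{2}/2.
$$
Since $s^{2}\leq2|\bar x-x_{0}|^{2}+2r^{2}$ and $2\varepsilon\leq k$,
it follows that
\begin{equation}\label{key}
\varepsilon s^{2}+kr^{2}\leq4Ms^{\chi}r.
\end{equation}
The left-hand side is at least $kr^{2}$ and at least
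$2(\varepsilon k)^{1/2}sr$, and $r=0$ forces $s=0$. Therefore
\begin{equation}\label{rs}
kr\leq4Ms^{\chi},\qquad s^{1-\chi}\leq2M(\varepsilon k)^{-1/2}.
\end{equation}
By \eqref{large} we have $s^{1-\chi}<\varepsilon\leq1$, so that
$s<\varepsilon$ and both $\bar x$ and $\bar y$ are interior points of
$V$. In addition $kr\leq4M$. With $q=p+k(\bar x-\bar y)$, this and
\eqref{large} give
$$
|q|\leq5M,\qquad r\leq K^{-1/2},\qquad
u(\bar x)-v(\bar y)\geq m_{0}-Mr\geq\varepsilon-4M^{2}/k\geq0.
$$

\smallskip
{\em Step 3. Use of the equation.} Apply Lemma \ref{lem sums} to the
first inequality in \eqref{class} for $u$ and the second one for $v$.
As $F$ and $P$ are nonincreasing in $t$, we may replace $u(\bar x)$ in
\eqref{H12} by $t:=v(\bar y)$. Note that $|t|\leq M$, and that
\eqref{XY} gives $X\leq3kI$ and $-Y\leq3kI$. By \eqref{off} and
\eqref{large}, both values of $P$ occurring in \eqref{H12} are less
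than $K$. Hence
\begin{equation}\label{FF}
F\big(X+D^{2}\phi(\bar x),q+D\phi(\bar x),t,\bar x\big)\geq0\geq
F(Y,q,t,\bar y).
\end{equation}
Fix $\alpha,\beta$ and write $a=a^{\alpha\beta}$. In \eqref{XY} take
for $\zeta$ and $\eta$ the corresponding columns of $a^{1/2}(\bar x)$
and $a^{1/2}(\bar y)$, and sum over the columns. The square root is
Lipschitz on $\bS_{\delta}$, so
$$
a_{ij}(\bar x)X_{ij}-a_{ij}(\bar y)Y_{ij}
\leq3k\|a^{1/2}(\bar x)-a^{1/2}(\bar y)\|^{2}\leq Nkr^{2\gamma}.
$$
The terms of \eqref{FF} containing $\phi$ contribute at most
$\cM[\phi](\bar x)\leq-\varepsilon$. The remaining terms on the two
sides differ by at most $K_{0}\omega(r)(|q|+|t|+1)\leq NM\omega(r)$.
These bounds are uniform in $\alpha,\beta$, and so \eqref{FF} yields
$$
\varepsilon\leq Nkr^{2\gamma}+NM\omega(r).
$$

One of the two terms on the right is at least $\varepsilon/2$. If it is
the second, then $\varepsilon^{3}\leq N\omega(K^{-1/2})$. Suppose that
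it is the first, so that
$\varepsilon\leq Nk^{1-2\gamma}(kr)^{2\gamma}$. By \eqref{rs},
$$
(kr)^{1-\chi}\leq4M(\varepsilon k)^{-\chi/2}
\leq N\varepsilon^{-3}k^{-\chi/2},
$$
and therefore
$$
\varepsilon\leq\varepsilon^{1-\chi}
\leq N\varepsilon^{-6\gamma}k^{(1-2\gamma)(1-\chi)-\gamma\chi}
=N\varepsilon^{-6\gamma}k^{-\sigma}\leq N\varepsilon^{-3}K^{-\sigma}.
$$
In both cases $m=N_{1}\varepsilon\leq N\Theta(K)$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec four}

Both $u_{K}$ and $v_{K}$ belong to $\cS_{K}$, and $u_{K}$ satisfies
\eqref{reg}. By Theorem \ref{thm comp},
\begin{equation}\label{diam}
|u-u_{K}|\leq N\Theta(K)\quad\text{in $G$ for all $u\in\cS_{K}$ and
$K\geq1$},
\end{equation}
and in particular for $u=v_{K}$. Finally, $\Theta(K)\to0$ as
$K\to\infty$, and $\Theta(K)=K^{-\sigma/4}+K^{-\tau/6}$ if
$\omega(t)=t^{\tau}$. \qed

\section{Proof of Theorem \ref{thm visc}}\label{sec five}

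The sets $\cS_{K}\subset C(\bar G)$ are nonempty and decreasing. They
are closed, because viscosity inequalities are preserved under uniform
limits (see \cite[Section 6]{CIL}). By \eqref{diam} their diameters are
at most $N\Theta(K)$, which tends to zero. Hence their intersection
consists of exactly one function $w$, and every member of $\cS_{K}$ is
within $N\Theta(K)$ of $w$. This proves (i) and (iii).

The intersection is precisely the set of viscosity solutions of
\eqref{isaacs} in $C(\bar G)$. Indeed, such a solution satisfies
\eqref{class} for every $K$. Conversely, for a fixed test function and
a fixed point, \eqref{class} with $K$ large reduces to the
corresponding inequality for $F$. This proves (ii).

Assertion (iv) follows from (i), Theorem \ref{thm reg}, and the
Arzel\`a--Ascoli theorem. \qed

\end{document}
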